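\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Maximizers for Gagliardo--Nirenberg inequalities:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellazzini, Frank and Visciglia that the best constant in the non-endpoint fractional Gagliardo--Nirenberg inequality is attained. One pointwise estimate yields the inequality itself, the boundedness of a suitably normalized maximizing sequence, and a non-zero weak limit. The argument needs no case distinctions and also proves their companion theorem on the Riesz energy.
\end{abstract}

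\maketitle

\section{Introduction}

If the product of two positive numbers is one and neither of them is small, then neither of them is large. This remark is useful when one looks for optimizers in an interpolation inequality, whose right side is a product of two norms. Suppose that the product equals one along a maximizing sequence, and that some fixed linear functional, continuous for each norm separately, stays away from zero. Then the sequence is bounded in both norms, and its weak limit points are non-zero. Thus the symmetries of the problem are well spent on normalizing \emph{one linear functional}, rather than the two norms.

Our main application is to the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|D^r\varphi\|_{L^q}\le C\,\|\varphi\|_{L^p}^{1-\theta}\,\|D^s\varphi\|_{L^2}^{\theta}
\qquad\forall\varphi\in\dot H^s(\R^d)\cap L^p(\R^d)\,,
\end{equation}
where $D=\sqrt{-\Delta}$. For $r=0$, $s=1$, $p=2$ the existence of optimizers goes back to Weinstein \cite{W}. The general result, for $r/s<\theta<1$, is due to Bellazzini, Frank and Visciglia \cite[Theorem 2.1]{BFV}. They take \eqref{GN} as known, apply it with two further exponents $q_1<q<q_2$, and use the $pqr$ lemma of \cite{FLL}. A non-zero weak limit then comes from an extension of Lieb's translation lemma \cite{Lieb} to $\dot H^s$. The proof of that extension treats low and high frequencies as separate cases, and in the second case it requires the refined Sobolev inequality of \cite{GMO} and two-sided bounds on a dilation parameter. The same scheme is followed in \cite{BGMMV} for Coulomb--Sobolev inequalities, and recently in \cite{EK} for \eqref{GN} with $r\le0$.

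The proof below uses none of these results. Apart from basic real and functional analysis, it relies only on the Hardy--Littlewood maximal theorem, and it proves \eqref{GN} on the way. It also covers the exponent $p=2d/(d-2s)$, which is allowed in the statement of \cite[Theorem 2.1]{BFV} but is not reached by the argument just described; see Remark \ref{critical}.

\bigskip

Our second application is to the other existence theorem of \cite{BFV}, in which the $L^p$ norm is replaced by the fourth root of the Riesz energy,
\begin{equation}\label{Q}
\|\varphi\|_Q=\left(\iint_{\R^d\times\R^d}\frac{|\varphi(x)|^2|\varphi(y)|^2}{|x-y|^\lambda}\,dx\,dy\right)^{1/4},\qquad 0<\lambda<d\,.
\end{equation}
Only two estimates have to be changed. In particular, the fractional chain rule used in \cite{BFV,BGMMV} is not needed.

\bigskip

The individual ingredients have a long history. The pointwise estimate comes from Hedberg's method \cite{H}, in a dyadic form which is essentially Oru's lemma (see \cite{BM}). Closely related estimates appear in \cite{MS} and in the work of Van Schaftingen \cite{VS}, who derives from them both Gagliardo--Nirenberg and concentration-compactness inequalities. The use of a refined inequality to find a non-zero weak limit is due to G\'erard \cite{Ge}; see also \cite{PP,Fr}, and \cite{DN} for a different route to the Sobolev case. The last step of the proof is Lieb's argument \cite{L,BL}, adapted to products as in \cite{BFV,EK}. What we add is the observation that, once the whole product in \eqref{GN} is refined by a frequency-localized functional, the remark in the first paragraph replaces the compactness lemmas.

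\section{Main results}

For $\varphi\in L^p(\R^d)$, $1<p<\infty$, and $a\ge0$, the distribution $D^a\varphi$ is defined by $\zeta\mapsto\int\varphi\,D^a\zeta\,dx$. The space $\dot H^s\cap L^p$ consists of all $\varphi\in L^p$ with $D^s\varphi\in L^2$. Positive constants $C,c$ may change from line to line.

\begin{thm}[Optimizers for the Gagliardo--Nirenberg inequality]\label{main}
Let $r\ge0$, $s>0$, $\frac rs<\theta<1$ and $p,q\in(1,\infty)$ satisfy
\begin{equation}\label{scaling}
-r+\frac dq=(1-\theta)\frac dp+\theta\left(-s+\frac d2\right).
\end{equation}
Then
$$
S=\sup_{0\not\equiv\varphi\in\dot H^s\cap L^p}\frac{\|D^r\varphi\|_{L^q}}{\|\varphi\|_{L^p}^{1-\theta}\|D^s\varphi\|_{L^2}^{\theta}}
$$
is finite and attained. Moreover, after translations, dilations and multiplication by constants, every maximizing sequence has a subsequence which converges in $\dot H^s\cap L^p$ to an optimizer.
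\end{thm}

The value $\theta=r/s$ cannot be included, by \cite[Example 2.1]{BFV}.

\begin{remark}\label{critical}
If $s<d/2$ and $p=2d/(d-2s)$, the two norms in the denominator scale in the same way, and $q$ does not depend on $\theta$. An example is $d=5$, $r=1$, $s=2$, $p=10$, $q=10/3$ with any $\theta\in(1/2,1)$. One can then neither normalize both norms to one nor vary $\theta$ to obtain exponents $q_1<q<q_2$. The analogous cases in \cite{BGMMV,EK} are given separate proofs. In our proof this exponent plays no special role.
\end{remark}

For the second result, let $\mathcal H^{s,\lambda}$ be the completion of $C_0^\infty(\R^d)$ in the norm $\|D^s\varphi\|_{L^2}+\|\varphi\|_Q$.

\begin{thm}[Optimizers for the Riesz energy inequality]\label{riesz}
Let $s>0$, $0<\lambda<d$, $\frac{d-\lambda}{d-\lambda+4s}<\theta<1$ and $q\in(1,\infty)$ satisfy
\begin{equation}\label{scaling2}
\frac dq=(1-\theta)\frac{2d-\lambda}4+\theta\left(-s+\frac d2\right).
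\end{equation}
Then
$$
\sup_{0\not\equiv\varphi\in\mathcal H^{s,\lambda}}\frac{\|\varphi\|_{L^q}}{\|\varphi\|_Q^{1-\theta}\|D^s\varphi\|_{L^2}^\theta}
$$
is finite and attained.
\end{thm}

For $\lambda\ne4s$ the admissible $q<\infty$ are those for which $2/q$ lies strictly between $\frac{d-\lambda+2s}{d-\lambda+4s}$ and $\frac{d-2s}d$. This is exactly \cite[Theorem 2.2]{BFV}, where our $q$ and $\theta$ are written as $2p$ and $\theta/(2-\theta)$. The case $\lambda=4s$ is treated in \cite[Theorem 1.3]{BGMMV}.

We shall use two elementary lemmas. The first is the Hedberg--Oru estimate.

\begin{lem}[Summation of dyadic pieces]\label{sum}
Let $1\le m<q<\infty$, $N\in[0,\infty)$ and $0\le G\in L^m(\R^d)$. Suppose that measurable functions $f_j$, $j\in\Z$, satisfy
$$
|f_j|\le 2^{jd/q}N\qquad\text{and}\qquad|f_j|\le2^{-j(d/m-d/q)}\,G\,.
$$
Then $\sum_jf_j$ converges in $L^q$, and $\|\sum_jf_j\|_{L^q}^q\le C N^{q-m}\|G\|_{L^m}^m$ with $C=C(d,m,q)$.
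\end{lem}

\begin{lem}[Splitting]\label{split}
Let $\|\cdot\|$ be either the norm of $L^t(\R^d)$ with $1\le t<\infty$, or $\|\cdot\|_Q$ with $t=4$. If $u_n\to u$ a.e.\ and $\sup_n\|u_n\|<\infty$, then
$$
\|u_n\|^t\ge\|u\|^t+\|u_n-u\|^t+o(1)\,.
$$
For the $L^t$ norm, equality holds.
\end{lem}

For $L^t$ this is the Br\'ezis--Lieb lemma \cite{BL}. For the Riesz energy the inequality is contained in \cite[Proposition 4.1]{MMVS}; the equality of \cite[Lemma 2.2]{BFV} will not be needed. We include a proof of a few lines that covers both cases.

The one result we quote is the maximal theorem, in the following form \cite[Ch.~I, \S1 and Ch.~III, \S2.2]{St}. If $k$ is a Schwartz function, $k_j=2^{jd}k(2^j\cdot)$ and $1<t<\infty$, then
\begin{equation}\label{max}
\Big\|\sup_{j\in\Z}|k_j*u|\Big\|_{L^t}\le C\|u\|_{L^t}\qquad\forall u\in L^t(\R^d)\,.
\end{equation}

We prove Theorem \ref{main} in Section \ref{sec:gn} and Theorem \ref{riesz} in Section \ref{sec:riesz}. The two lemmas are proved in Sections \ref{sec:sum} and \ref{sec:split}.

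\section{Optimizers for the Gagliardo--Nirenberg inequality}\label{sec:gn}

Put
$$
E(\varphi)=\|\varphi\|_{L^p}^{1-\theta}\|D^s\varphi\|_{L^2}^\theta\,,\qquad\frac1m=\frac{1-\theta}p+\frac\theta2\,.
$$
By \eqref{scaling} we have $d/m-d/q=\theta s-r>0$, so that $m<q$.

Fix a smooth, compactly supported function $\chi$ on $[0,\infty)$ which equals $1$ near $0$, and let $P_j=\chi(2^{-j}D)-\chi(2^{1-j}D)$ for $j\in\Z$. For $\varphi\in L^p$, the functions $\chi(2^{-j}D)\varphi$ tend in $L^p$ to $\varphi$ as $j\to\infty$, since the kernels form an approximate identity. They tend to $0$ as $j\to-\infty$, by Young's inequality and the density of $L^1\cap L^p$. Hence, in the sense of distributions,
\begin{equation}\label{LP}
D^a\varphi=\sum_{j\in\Z}D^aP_j\varphi\qquad(a\ge0)\,.
\end{equation}
The symbol of $P_0$ is supported in an annulus, so for every real $a$ the operator $D^aP_0$ is convolution with a Schwartz function $k^{(a)}$. For $\varphi\in\dot H^s\cap L^p$, each term in \eqref{LP} can therefore be written in two ways:
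\begin{equation}\label{two}
D^aP_j\varphi=2^{ja}\,k^{(a)}_j*\varphi=2^{j(a-s)}\,k_j^{(a-s)}*D^s\varphi\,.
\end{equation}

\medskip
\emph{Step 1. A refined inequality.} Our linear functional is $\ell(\varphi)=(D^rP_0\varphi)(0)$. By \eqref{two} and H\"older's inequality,
\begin{equation}\label{ell}
|\ell(\varphi)|\le C\min\{\|\varphi\|_{L^p},\|D^s\varphi\|_{L^2}\}\le CE(\varphi)\,.
\end{equation}
By \eqref{scaling}, the maps
$$
T_{j,y}\varphi(x)=2^{j(r-d/q)}\varphi(y+2^{-j}x)\,,\qquad j\in\Z,\ y\in\R^d,
$$
preserve $E(\varphi)$ and $\|D^r\varphi\|_{L^q}$. They also satisfy $\ell(T_{j,y}\varphi)=2^{-jd/q}(D^rP_j\varphi)(y)$. Thus
\begin{equation}\label{N}
N(\varphi):=\sup_j2^{-jd/q}\|D^rP_j\varphi\|_{L^\infty}=\sup_{j,y}|\ell(T_{j,y}\varphi)|\le CE(\varphi)\,.
\end{equation}
Next, the geometric mean of the two expressions in \eqref{two}, with weights $1-\theta$ and $\theta$, gives
$$
|D^rP_j\varphi|\le2^{-j(\theta s-r)}\,G\,,\qquad
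G=\Big(\sup_i|k_i^{(r)}*\varphi|\Big)^{1-\theta}\Big(\sup_i|k_i^{(r-s)}*D^s\varphi|\Big)^\theta.
$$
H\"older's inequality and \eqref{max} show that $\|G\|_{L^m}\le CE(\varphi)$. Hence \eqref{LP} and Lemma \ref{sum} yield
\begin{equation}\label{refined}
\|D^r\varphi\|_{L^q}^q\le C\,N(\varphi)^{q-m}E(\varphi)^m\,.
\end{equation}
Together with \eqref{N}, this proves that $S<\infty$. Clearly $S>0$.

\medskip
\emph{Step 2. A non-zero weak limit.} Let $E(\varphi_n)=1$ and $\|D^r\varphi_n\|_{L^q}\to S$. By \eqref{refined}, $\liminf_nN(\varphi_n)>0$. After replacing $\varphi_n$ by a suitable $T_{j_n,y_n}\varphi_n$, we may therefore assume that
$$
|\ell(\varphi_n)|\ge c>0\qquad\text{for all large }n\,.
$$
By \eqref{ell}, both $\|\varphi_n\|_{L^p}$ and $\|D^s\varphi_n\|_{L^2}$ are bounded away from zero. Since $E(\varphi_n)=1$ and $0<\theta<1$, both are also bounded from above. Along a subsequence, then, $\varphi_n\rightharpoonup\varphi$ in $L^p$ and $D^s\varphi_n\rightharpoonup D^s\varphi$ in $L^2$. In the limit $|\ell(\varphi)|\ge c$, and so $E(\varphi)>0$.

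\medskip
\emph{Step 3. Convergence almost everywhere.} Let $\psi_n=\varphi_n-\varphi$, let $a\in\{0,r\}$ and let $B$ be a ball. From \eqref{two}, \eqref{N} and Young's inequality we get, uniformly in $n$,
$$
\|P_j\psi_n\|_{L^\infty}\le C2^{jd/p},\qquad
\|D^rP_j\psi_n\|_{L^\infty}\le C2^{jd/q},\qquad
\|D^aP_j\psi_n\|_{L^2}\le C2^{-j(s-a)}.
$$
Use the first two bounds for $j\le0$ and the third for $j>0$. They give a summable majorant, independent of $n$, for the series in
$$
\|D^a\psi_n\|_{L^2(B)}\le\sum_j\|D^aP_j\psi_n\|_{L^2(B)}\,.
$$
For fixed $j$, the functions $D^aP_j\psi_n$ are uniformly bounded, and they tend to zero pointwise by \eqref{two} and weak convergence. So each term tends to zero, and hence so does the sum. Along a further subsequence, $\psi_n\to0$ and $D^r\psi_n\to0$ a.e.\ in $\R^d$.

\medskip
\emph{Step 4. The limit is an optimizer.} Lemma \ref{split} and the weak convergence in $L^2$ give
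\begin{align}
\|D^r\varphi_n\|_{L^q}^q&=\|D^r\varphi\|_{L^q}^q+\|D^r\psi_n\|_{L^q}^q+o(1)\,,\label{s1}\\
\|\varphi_n\|_{L^p}^p&\ge\|\varphi\|_{L^p}^p+\|\psi_n\|_{L^p}^p+o(1)\,,\label{s2}\\
\|D^s\varphi_n\|_{L^2}^2&=\|D^s\varphi\|_{L^2}^2+\|D^s\psi_n\|_{L^2}^2+o(1)\,.\label{s3}
\end{align}
Let $X=E(\varphi)$ and, along a subsequence, $Y=\lim_nE(\psi_n)$. By \eqref{s1} and the definition of $S$ we have $1\le X^q+Y^q$. On the other hand,
$$
E(u)^m=\big(\|u\|_{L^p}^p\big)^\alpha\big(\|D^su\|_{L^2}^2\big)^{1-\alpha}\qquad\text{with}\quad\alpha=m(1-\theta)/p\in(0,1)\,.
$$
So \eqref{s2}, \eqref{s3} and H\"older's inequality for sums of two terms give $X^m+Y^m\le1$. Altogether,
$$
X^m+Y^m\le1\le X^q+Y^q\,.
$$
Since $m<q$ and $X>0$, this forces $X=1$ and $Y=0$. Hence $\|D^r\psi_n\|_{L^q}\le SE(\psi_n)\to0$, and \eqref{s1} shows that $\|D^r\varphi\|_{L^q}=S=SE(\varphi)$. Thus $\varphi$ is an optimizer.

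Finally, $E(\varphi_n)=E(\varphi)=1$ is compatible with \eqref{s2} and \eqref{s3} only if $\|\psi_n\|_{L^p}\to0$ and $\|D^s\psi_n\|_{L^2}\to0$. This proves Theorem \ref{main}.\qed

\begin{remark}
If $\kappa:=s-d/2+d/p\ne0$, that is, outside the case of Remark \ref{critical}, one can do without both \eqref{max} and Lemma \ref{sum}. Indeed, let $b_j=2^{-jd/q}\|D^rP_j\varphi\|_{L^\infty}$ and $2\varepsilon=1-m/q$. Then \eqref{two} and the inequalities of H\"older and Young give
$$
\|D^rP_j\varphi\|_{L^q}\le CE(\varphi)^{m/q}\,b_j^{2\varepsilon},\qquad
b_j\le C\min\big\{2^{j\theta\kappa}\|\varphi\|_{L^p},\,2^{-j(1-\theta)\kappa}\|D^s\varphi\|_{L^2}\big\}.
$$
Summing two geometric series, we find $\sum_jb_j^\varepsilon\le CE(\varphi)^\varepsilon$. Hence $\|D^r\varphi\|_{L^q}\le CN(\varphi)^\varepsilon E(\varphi)^{1-\varepsilon}$, which can replace \eqref{refined}. As a way of proving \eqref{GN}, such a summation is standard; see, e.g., \cite[Proposition 2.1]{Ch}.
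\end{remark}

\section{Proof of Theorem \ref{riesz}}\label{sec:riesz}

We keep the notation $P_j$, $\ell$, $T_{j,y}$, $N$ of Section \ref{sec:gn}, with $r=0$, and now put
$$
E(\varphi)=\|\varphi\|_Q^{1-\theta}\|D^s\varphi\|_{L^2}^\theta\,,\qquad\frac1m=\frac{1-\theta}4+\frac\theta2\,.
$$
By \eqref{scaling2}, the maps $T_{j,y}$ preserve $E$, and
$$
\frac dm-\frac dq=\theta s-(1-\theta)\frac{d-\lambda}4\,.
$$
The lower bound on $\theta$ says that this number is positive.

Let $\nu=(d+\lambda)/2$. Since $\nu<d<2\nu$, the integral $\int|x-y|^{-\nu}|x-z|^{-\nu}dx$ converges for $y\ne z$, and by symmetry and scaling it equals $c|y-z|^{-\lambda}$. Therefore
\begin{equation}\label{R}
\|\varphi\|_Q=c\,\|R\varphi\|_{L^4}\,,\qquad R\varphi(x)=\left(\int_{\R^d}\frac{|\varphi(y)|^2}{|x-y|^\nu}\,dy\right)^{1/2}.
\end{equation}
In other words, $\|\varphi\|_Q$ is a multiple of the norm of $|x-y|^{-\nu/2}\varphi(y)$ in $L^4_x(L^2_y)$. This shows that $\|\cdot\|_Q$ is a norm. It also shows that $\mathcal H^{s,\lambda}$ is isomorphic to a closed subspace of $L^2\times L^4(L^2)$, and hence is reflexive.

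Two estimates in Step 1 have to be replaced. The Schwartz function $k=k^{(0)}$ satisfies $|k(x)k(y)|\le C|x-y|^{-\lambda}$ and $|k(x)|\le C|x|^{-\nu}$. Inserting these bounds into the Cauchy--Schwarz inequality $|P_j\varphi|^2\le\|k\|_{L^1}\,|k_j|*|\varphi|^2$, we obtain, respectively,
$$
|\ell(\varphi)|\le C\|\varphi\|_Q\qquad\text{and}\qquad|P_j\varphi|\le C2^{j(d-\lambda)/4}R\varphi\,.
$$
The first estimate gives \eqref{ell}, with $\|\varphi\|_Q$ in place of $\|\varphi\|_{L^p}$, and hence \eqref{N}. The second, combined with the last expression in \eqref{two}, gives
$$
|P_j\varphi|\le2^{-j(d/m-d/q)}\,G\,,\qquad G=C(R\varphi)^{1-\theta}\Big(\sup_i|k_i^{(-s)}*D^s\varphi|\Big)^\theta.
$$
By \eqref{R} and \eqref{max}, $\|G\|_{L^m}\le CE(\varphi)$. Thus Lemma \ref{sum} yields \eqref{refined}, and with it $\|\varphi\|_{L^q}\le CE(\varphi)$, for every $\varphi\in\dot H^s\cap L^q$ with $\|\varphi\|_Q<\infty$.

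In particular, a sequence in $C_0^\infty$ which is Cauchy in $\mathcal H^{s,\lambda}$ converges in $\dot H^s\cap L^q$. By Fatou's lemma it converges to the same limit in $\|\cdot\|_Q$. So $\mathcal H^{s,\lambda}$ is continuously embedded in $\dot H^s\cap L^q$, and the conclusions of Step 1 hold on all of $\mathcal H^{s,\lambda}$.

Step 2 now produces a maximizing sequence which is bounded in $\mathcal H^{s,\lambda}$ and satisfies $E(\varphi_n)=1$ and $|\ell(\varphi_n)|\ge c$. By reflexivity, a subsequence converges weakly in $\mathcal H^{s,\lambda}$, and hence in $\dot H^s\cap L^q$, to some $\varphi\in\mathcal H^{s,\lambda}$ with $E(\varphi)>0$. Step 3 applies with $p=q$ and gives $\varphi_n\to\varphi$ a.e.\ along a subsequence. By Lemma \ref{split}, \eqref{s2} holds with $\|\cdot\|_Q^4$ in place of $\|\cdot\|_{L^p}^p$. With this change and $\alpha=m(1-\theta)/4$, Step 4 shows that $\varphi$ is an optimizer.\qed

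\section{Summation of dyadic pieces}\label{sec:sum}

\begin{proof}[Proof of Lemma \ref{sum}]
Fix $x$ with $G(x)<\infty$. If $N=0$ or $G(x)=0$, all $f_j(x)$ vanish. Otherwise define $\tau>0$ by $\tau^{d/m}=G(x)/N$. Then
$$
\sum_j|f_j(x)|\le N\sum_{2^j\le\tau}2^{jd/q}+G(x)\sum_{2^j>\tau}2^{-j(d/m-d/q)}\le CN\tau^{d/q}=CN^{1-m/q}G(x)^{m/q}.
$$
Raising this to the power $q$ and integrating gives the bound. The series converges in $L^q$ by dominated convergence.
\end{proof}

\section{A Br\'ezis--Lieb lemma by disjoint supports}\label{sec:split}

The idea, familiar from the theory of Banach lattices, is that $u$ and $u_n-u$ have disjoint supports after a small correction.

\begin{proof}[Proof of Lemma \ref{split}]
By Fatou's lemma, $\|u\|<\infty$. Let $v_n=u_n-u$ and $A_n=\{|v_n|\le|u|\}$. Define $e_n=v_n$ on $A_n$ and $e_n=-u$ elsewhere. Then
$$
\mathbf 1_{A_n}u_n=u+e_n\,,\qquad\mathbf 1_{A_n^c}u_n=v_n-e_n\,,\qquad|e_n|=\min\{|u|,|v_n|\}\,.
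$$
By dominated convergence, on $\R^d$ or on $\R^d\times\R^d$, we have $\|e_n\|\to0$. Moreover,
$$
\|u_n\|^t\ge\|\mathbf 1_{A_n}u_n\|^t+\|\mathbf 1_{A_n^c}u_n\|^t=\|u+e_n\|^t+\|v_n-e_n\|^t\,.
$$
For $L^t$ the first relation is an equality, and for \eqref{Q} it follows by dropping the non-negative cross terms. By the triangle inequality and the boundedness of $\|v_n\|$, the right side is $\|u\|^t+\|v_n\|^t+o(1)$.
\end{proof}

\end{document}
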